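\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\gVP}{\mathrm{gVP}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\title{Weakly remarkable cardinals without Erd\H{o}s cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson proved that a weakly remarkable cardinal that is not $\Sigma_2$-reflecting yields an $\omega$-Erd\H{o}s cardinal in $L$, and asked whether it yields one in $V$. We show that the answer is no, from the optimal consistency hypothesis. We also replace his equiconsistency by an equivalence provable in ZFC: such a cardinal exists if and only if there is a virtually rank-Berkeley cardinal that is not $\Sigma_2$-correct. This gives a cardinal $\delta$ that is $\omega$-Erd\H{o}s in $\HOD$, and also in a model of ZFC with the same $V_\delta$ as $V$. Finally, the generic Vop\v{e}nka scheme can hold with no remarkable cardinals and no $\omega$-Erd\H{o}s cardinals. It follows that the generic Vop\v{e}nka principle over GBC, unlike the ordinary one, is not conservative over its first-order scheme.
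\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC unless otherwise stated. A \emph{generic embedding} is an elementary embedding between structures in $V$ that exists in a set-generic extension of $V$. A cardinal $\kappa$ is \emph{weakly remarkable} if for every $\lambda>\kappa$ there are an ordinal $\bar\lambda$ and a generic embedding $j:V_{\bar\lambda}\to V_\lambda$ with $j(\crit j)=\kappa$. It is \emph{remarkable} if one can always take $\bar\lambda<\kappa$. An ordinal $\delta$ is \emph{$\Sigma_2$-correct} if $V_\delta\prec_{\Sigma_2}V$, and \emph{$\Sigma_2$-reflecting} if it is also inaccessible.

The \emph{generic Vop\v{e}nka principle} $\gVP$ says that in every proper class of structures of the same type there is a generic embedding between two distinct members. The \emph{$\gVP$ scheme} is its restriction to classes definable with parameters, and $\gVP(\bPi_1)$ is its restriction to classes $\Pi_1$-definable with parameters. GBC is G\"odel--Bernays set theory with global choice.

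\subsection*{Previous results}
Wilson \cite{Wil} proved the following.
\begin{enumerate}
\item[(W1)] A cardinal is remarkable if and only if it is weakly remarkable and $\Sigma_2$-reflecting (Theorem 1.3).
\item[(W2)] Every $\omega$-Erd\H{o}s cardinal is a limit of weakly remarkable cardinals that are not $\Sigma_2$-reflecting. Conversely, above any such cardinal there is an ordinal that is $\omega$-Erd\H{o}s in $L$. So the two existence statements are equiconsistent, and they are equivalent if $V=L$ (Theorems 1.4 and 1.5, Corollary 1.6).
\item[(W3)] $\gVP(\bPi_1)$ holds if and only if there is a proper class of weakly remarkable cardinals (Lemma 3.4).
\item[(W4)] The theories GBC + $\gVP$ + ``$\Ord$ is not $\Delta_2$-Mahlo'' and ZFC + $\gVP(\bPi_1)$ + ``there is no proper class of remarkable cardinals'' are each equiconsistent with a proper class of $\omega$-Erd\H{o}s cardinals (Theorem 3.5).
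\end{enumerate}
These results extend work of Bagaria, Gitman and Schindler \cite{BGS} and of Gitman and Hamkins \cite{GH}. Wilson asked \cite[Question 1.7]{Wil}:
\begin{quote}
Does the existence of a non-$\Sigma_2$-reflecting weakly remarkable cardinal imply the existence of an $\omega$-Erd\H{o}s cardinal, provably in ZFC?
\end{quote}

Dimopoulos, Gitman and Nielsen \cite{DGN} later obtained related outright implications. They showed that the level-by-level weak and strong forms of virtual strongness differ exactly when there is a virtually rank-into-rank cardinal. They also showed, in class theory, that $\gVP$ together with ``$\Ord$ is not Mahlo'' gives a virtually Berkeley cardinal. Mohammd \cite{Moh} proved non-virtual analogues of (W4) in ZF, with rank-Berkeley cardinals in place of $\omega$-Erd\H{o}s cardinals. To my knowledge, Wilson's question has remained open and (W2) is the best previous result on it.

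\subsection*{New results}
We use the virtual form of the rank-Berkeley cardinals of Schlutzenberg and Woodin (see \cite{Gol,Moh}).

\begin{defn*}
An ordinal $\delta>0$ is \emph{virtually rank-Berkeley} if for all $\alpha<\delta<\lambda$ there is a generic embedding $j:V_\lambda\to V_\lambda$ with $\alpha<\crit j<\delta$.
\end{defn*}

Such a $\delta$ is a limit of inaccessible cardinals. The first theorem replaces the equiconsistency in (W2) by an equivalence, and replaces $L$ by larger models.

\begin{mainthm}\label{A}\leavevmode
\begin{enumerate}
\item For every ordinal $\alpha$, there is a non-$\Sigma_2$-reflecting weakly remarkable cardinal above $\alpha$ if and only if there is a non-$\Sigma_2$-correct virtually rank-Berkeley cardinal above $\alpha$.
\item Let $\kappa$ be weakly remarkable and not $\Sigma_2$-reflecting, and let $\delta$ be the least virtually rank-Berkeley cardinal above $\kappa$. Then $\delta$ is $\omega$-Erd\H{o}s in $\HOD$. It is also $\omega$-Erd\H{o}s in a generic extension $N$ of $L(V_\delta)$ such that $N\models\mathrm{ZFC}$ and $V_\delta^N=V_\delta$.
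\end{enumerate}
\end{mainthm}

So Wilson's question has a positive answer if $V=\HOD$. In general, $V_\delta$ satisfies every sentence that ZFC proves to hold in $V_\eta$ for all $\omega$-Erd\H{o}s $\eta$. Our main result is that the answer in ZFC is nevertheless negative.

\begin{mainthm}\label{B}
If $\eta$ is $\omega$-Erd\H{o}s, then after shooting a club through the non-inaccessible ordinals below $\eta$, the cardinal $\eta$ is virtually rank-Berkeley and not Mahlo. The following theories are equiconsistent.
\begin{enumerate}
\item ZFC + there is an $\omega$-Erd\H{o}s cardinal.
\item ZFC + there is a non-$\Sigma_2$-reflecting weakly remarkable cardinal + there is no $\omega$-Erd\H{o}s cardinal.
\end{enumerate}
\end{mainthm}

Whether $\delta$ is $\omega$-Erd\H{o}s depends only on $V_{\delta+1}$. Hence Theorem~\ref{B} also shows that the agreement $V_\delta^N=V_\delta$ in Theorem~\ref{A} cannot be extended by even one rank. The third theorem strengthens (W4).

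\begin{mainthm}\label{C}\leavevmode
\begin{enumerate}
\item $\gVP(\bPi_1)$ holds if and only if there is a proper class of remarkable cardinals or a proper class of virtually rank-Berkeley cardinals. The second alternative implies the whole $\gVP$ scheme. In particular, ZFC + $\gVP(\bPi_1)$ + ``there is no proper class of remarkable cardinals'' proves the $\gVP$ scheme.
\item The existence of a proper class of $\omega$-Erd\H{o}s cardinals is equiconsistent with ZFC + the $\gVP$ scheme + ``$\Ord$ is not $\Delta_2$-Mahlo'' + ``there is no remarkable cardinal'' + ``there is no $\omega$-Erd\H{o}s cardinal.''
\item If these theories are consistent, then GBC + $\gVP$ is not conservative over ZFC + the $\gVP$ scheme for first-order sentences.
\end{enumerate}
\end{mainthm}

Part (3) contrasts with Hamkins's theorem \cite{Ham} that the ordinary Vop\v{e}nka principle is conservative over the Vop\v{e}nka scheme.

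\subsection*{Method}
An embedding that fixes a colouring produces a homogeneous set for it. So the embeddings in Theorem~\ref{B} have to move the generic club. Over a countable hull of indiscernibles we build a generic club out of blocks, one block for each indiscernible. Shifting the indiscernibles deletes the first block. This changes the club but not the generic extension.

Obtaining generic embeddings by shifting indiscernibles comes from Gitman and Schindler \cite{GS} and Wilson \cite{Wil}. Gitman and Hamkins \cite{GH} used the class version of our forcing over $L$, assuming $0^\sharp$. The idea of moving a generic object to a shift of itself is used with Prikry sequences in work on exacting cardinals \cite{ABL,ABGL}.

\section{Preliminaries}

\subsection*{Erd\H{o}s cardinals}
Call $f:[\eta]^{<\omega}\to\eta$ \emph{regressive} if $f(a)\neq0$ implies that $a\ne\emptyset$ and $f(a)<\min a$. A set $H$ is \emph{homogeneous} if $f$ is constant on $[H]^n$ for each $n$. Following Baumgartner \cite{Bau}, an uncountable cardinal $\eta$ is \emph{$\omega$-Erd\H{o}s} if for every regressive $f$ on $[\eta]^{<\omega}$, every club in $\eta$ has an infinite homogeneous subset. We use three standard facts; for the first see \cite[\S1]{Wil}.
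\begin{enumerate}
\item[(E1)] Every $\omega$-Erd\H{o}s cardinal is inaccessible. If $\alpha$ is an infinite cardinal and $\beta\to(\omega)^{<\omega}_\alpha$, then there is an $\omega$-Erd\H{o}s cardinal in $(\alpha,\beta]$.
\item[(E2)] (Silver \cite{Sil}.) The existence of an infinite subset of $C$ homogeneous for $f$ is absolute between transitive models of ZFC containing $C$ and $f$, because it says that a tree is ill-founded. So being $\omega$-Erd\H{o}s is downward absolute to inner models of ZFC.
\item[(E3)] Every $\omega$-Erd\H{o}s cardinal is Mahlo.
\end{enumerate}
To see (E3), suppose $C\subseteq\eta$ is a club of singular cardinals. Fix cofinal maps $e_\gamma:\cf\gamma\to\gamma$ for $\gamma\in C$, and put $f(\{\gamma\})=\cf\gamma$. For $\gamma<\gamma'$ in $C$ of equal cofinality, let $f(\{\gamma,\gamma'\})$ be the G\"odel code of $(i,e_\gamma(i))$, where $i$ is least with $e_\gamma(i)\ne e_{\gamma'}(i)$. Let $f$ be $0$ elsewhere. Then no three-element subset of $C$ is homogeneous.

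\subsection*{Generic embeddings}
Let $S$ be an infinite transitive set, let $\kappa\in S$ be an ordinal, and let $s\subseteq S$ be finite. Consider the game in which I plays $a_0,a_1,\ldots\in S$ and II replies with $b_0,b_1,\ldots\in S$. At each stage, II must ensure that the pairs $(a_i,b_i)$ together with the identity on $s$ form a partial elementary map. She must also play $b_i=a_i$ if $a_i\in\kappa$, and $b_i\neq a_i$ if $a_i=\kappa$. This game is closed for II, which gives the following well-known fact (see \cite{BGS} and \cite[\S2]{GH}).

\begin{lem}\label{abs}
There is a generic embedding $j:S\to S$ with critical point $\kappa$ fixing each element of $s$ if and only if II has a winning strategy. Expressed in this way, the statement is absolute between $V$, its generic extensions, transitive models of $\mathrm{ZFC}^-$ containing $S$, and the structures $V_\theta$ with $\theta$ a limit ordinal and $S\in V_\theta$.
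\end{lem}

If $\bar\lambda$ is a limit ordinal and $j:V_{\bar\lambda}\to V_\lambda$ is a generic embedding with critical point $\kappa$, then $\kappa$ is inaccessible and $j$ is the identity on $V_\kappa$. For each $\nu<\bar\lambda$, the map $j$ restricts to a generic embedding $V_\nu\to V_{j(\nu)}$.

For a class $A$, a cardinal $\kappa$ is \emph{weakly virtually $A$-extendible} if for every $\lambda>\kappa$ there are $\theta$ and a generic embedding $(V_\lambda,\in,A\cap V_\lambda)\to(V_\theta,\in,A\cap V_\theta)$ with critical point $\kappa$. Such a cardinal is weakly remarkable \cite[Lemma 2.4]{Wil}. Weakly remarkable cardinals are inaccessible \cite[\S1]{Wil}.

The next lemma is a form of an argument of Silver \cite{Sil}.

\begin{lem}\label{silver}
Let $\lambda$ be a limit ordinal and let $j:V_\lambda\to V_\lambda$ be a generic embedding with critical point $\kappa_0$. Let $f_0\in V$ be regressive on $[\kappa_0]^{<\omega}$. Put $\kappa_n=j^n(\kappa_0)$ and $f_n=j^n(f_0)$. Then $f_0\subseteq f_1\subseteq\cdots$, and $\{\kappa_n:n<\omega\}$ is homogeneous for $\bigcup_nf_n$.

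In particular, if $\beta>\kappa_0$ and $f$ is regressive on $[\beta]^{<\omega}$ with $j(f)=f$, then $\{\kappa_n:n<\omega\}$ is homogeneous for $f$.
\end{lem}

\begin{proof}
Since $f_0\subseteq V_{\kappa_0}$ we have $f_0\subseteq f_1$, and hence $f_n\subseteq f_{n+1}$ for all $n$. Let $u\subseteq\{\kappa_0,\dots,\kappa_{n-1}\}$ with $\kappa_0\in u$. For $a\in[\kappa_0]^{<\omega}$, the value $f_n(a\cup u)$ is below $\kappa_0$ and so is fixed by $j$. Thus
\[
V_\lambda\models\forall a\in[\kappa_0]^{<\omega}\quad f_n(a\cup u)=f_{n+1}(a\cup j(u)).
\]
Applying $j^m$ to this statement and its parameters gives
\[
\forall a\in[\kappa_m]^{<\omega}\quad f_{n+m}(a\cup j^m(u))=f_{n+m+1}(a\cup j^{m+1}(u)).
\]
So the colour of a finite set of $\kappa_i$'s does not change when all indices in a final segment of the set are raised by one. Every $k$-element set of $\kappa_i$'s is obtained from $\{\kappa_0,\dots,\kappa_{k-1}\}$ by finitely many such moves. For the last assertion take $f_0=f\restriction[\kappa_0]^{<\omega}$.
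\end{proof}

\section{Virtually rank-Berkeley cardinals}

For $\alpha<\delta<\lambda$, let $E(\alpha,\delta,\lambda)$ say that there is a generic embedding $j:V_\lambda\to V_\lambda$ with $\alpha<\crit j<\delta$. Let $B(\alpha,\delta)$ say that $E(\alpha,\delta,\lambda)$ holds for all $\lambda>\delta$. The statement $B(\alpha,\delta)$ remains true if $\alpha$ is decreased or $\delta$ is increased. So a limit of virtually rank-Berkeley cardinals is virtually rank-Berkeley. Call a virtually rank-Berkeley cardinal \emph{isolated} if it is not such a limit.

The next two lemmas adapt the usual minimality arguments for Berkeley cardinals \cite{BKW,Moh}.

\begin{lem}\label{fix}
Suppose $\delta$ is least such that $B(\alpha,\delta)$ holds.
\begin{enumerate}
\item If $\lambda>\delta$ and $a\in V_\lambda$ is ordinal definable from some $x\in V_{\alpha+1}$, then there is a generic embedding $j:V_\lambda\to V_\lambda$ with $\alpha<\crit j<\delta$ and $j(a)=a$.
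\item $\delta$ is the least virtually rank-Berkeley cardinal above $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $x$ and suppose there is a counterexample $(\lambda,a)$. Take the least one in the canonical well-order of the sets ordinal definable from $x$. It is definable from $\alpha$ and $x$. By reflection, it is definable from $\alpha$ and $x$ in $V_\theta$ for some limit $\theta>\lambda$. Let $j$ witness $E(\alpha,\delta,\theta)$. Then $j$ fixes $\alpha$ and $x$, and hence $\lambda$ and $a$. So $j\restriction V_\lambda$ shows that $(\lambda,a)$ is not a counterexample.

(2) It suffices to prove $B(\gamma,\delta)$ whenever $\alpha<\gamma<\delta$. Suppose $E(\gamma,\delta,\lambda_0)$ fails for some $\lambda_0>\delta$. By the minimality of $\delta$, the statement $E(\alpha,\gamma,\lambda_1)$ fails for some $\lambda_1>\gamma$. Apply (1) to $a=(\gamma,\lambda_0,\lambda_1)$ and a large limit $\lambda$. The resulting $j$ fixes $\gamma$, so $\crit j\ne\gamma$. If $\crit j>\gamma$, then $j\restriction V_{\lambda_0}$ witnesses $E(\gamma,\delta,\lambda_0)$. If $\crit j<\gamma$, then $j\restriction V_{\lambda_1}$ witnesses $E(\alpha,\gamma,\lambda_1)$. Both are contradictions.
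\end{proof}

\begin{lem}\label{good}
Let $\delta$ be an isolated virtually rank-Berkeley cardinal, let $\alpha<\delta$, and let $a$ be ordinal definable from an element of $V_\delta$. Then there are a limit ordinal $\lambda>\delta$ and a generic embedding $j:V_\lambda\to V_\lambda$ with critical point $\kappa\in(\alpha,\delta)$ such that $j(a)=a$, $j(\delta)=\delta$, and
\begin{equation}\label{elem}
(V_\kappa,\in,A\cap V_\kappa)\prec(V_\delta,\in,A)
\end{equation}
for every $A\subseteq V_\delta$ in $V$ with $j(A)=A$.
\end{lem}

\begin{proof}
Increase $\alpha$ so that $V_\alpha$ contains the parameter defining $a$ and there is no virtually rank-Berkeley cardinal in $(\alpha,\delta)$. By Lemma~\ref{fix}(2), $\delta$ is least with $B(\alpha,\delta)$. For $\gamma\in(\alpha,\delta)$, let $h(\gamma)>\gamma$ be least such that $E(\alpha,\gamma,h(\gamma))$ fails. The function $h$ is ordinal definable. By Lemma~\ref{fix}(1), for a large limit $\lambda$ there is a generic $j:V_\lambda\to V_\lambda$ that fixes $(a,\delta,h)$ and has critical point $\kappa\in(\alpha,\delta)$.

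This $j$ fixes no $\gamma\in[\kappa,\delta)$. Otherwise $\gamma>\kappa$ and $j$ fixes $h(\gamma)$, so $j\restriction V_{h(\gamma)}$ witnesses $E(\alpha,\gamma,h(\gamma))$.

Now let $j(A)=A$, and consider an existential statement true in $(V_\delta,\in,A)$ with parameters in $V_\kappa$. The least rank of a witness is an ordinal below $\delta$ that is fixed by $j$. It is therefore below $\kappa$. The Tarski--Vaught test gives \eqref{elem}.
\end{proof}

\begin{prop}\label{inner}
Let $\delta$ be an isolated virtually rank-Berkeley cardinal. Then $\delta$ is $\omega$-Erd\H{o}s in $\HOD$. It is also $\omega$-Erd\H{o}s in a generic extension $N$ of $L(V_\delta)$ with $N\models\mathrm{ZFC}$ and $V_\delta^N=V_\delta$.
\end{prop}

\begin{proof}
Let $C\subseteq\delta$ be a club and let $f$ be regressive on $[\delta]^{<\omega}$, both in $\HOD$. Apply Lemma~\ref{good} to $a=(C,f)$. By \eqref{elem}, $C$ is unbounded in $\crit j$. So $\crit j\in C$, and hence the whole critical sequence lies in $C$. It is homogeneous for $f$ by Lemma~\ref{silver}. By (E2), $\HOD$ contains an infinite homogeneous subset of $C$.

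For the second assertion put $W=L(V_\delta)$. Every element of $W$ is ordinal definable from an element of $V_\delta$, so Lemma~\ref{good} applies to every $a\in W$. Let $\RR\in W$ consist of the functions in $V_\delta$ whose domain is an ordinal, ordered by extension. Let $G\subseteq\RR$ be generic and put $N=W[G]$. Then $\bigcup G$ maps $\delta$ onto $V_\delta$. Every element of $N$ is definable in $N$ from $G$, ordinals, and an element of $V_\delta$. Hence $N\models\mathrm{ZFC}$.

Let $\langle D_x:x\in V_\delta\rangle\in W$ be a family of dense open subsets of $\RR$, and put $A=\{(x,s):s\in D_x\}$. We have:
\begin{enumerate}
\item[$(*)$] If $\kappa<\delta$ is inaccessible and satisfies \eqref{elem} for $A$, then each $r\in\RR\cap V_\kappa$ extends to a condition $g:\kappa\to V_\kappa$ that lies in $D_x$ for all $x\in V_\kappa$.
\end{enumerate}
Indeed, $D_x\cap V_\kappa$ is dense in $\RR\cap V_\kappa$ for each $x\in V_\kappa$. Working in $V$, meet these $\kappa$ sets along a strictly increasing chain of length $\kappa$ in $\RR\cap V_\kappa$, and take the union. By Lemma~\ref{good} there are unboundedly many $\kappa<\delta$ as in $(*)$. So in $W$, for each $\gamma<\delta$, any family of dense open sets indexed by $V_\gamma$ has dense intersection. Therefore $\RR$ adds no subsets of any such $V_\gamma$, and $V_\delta^N=V_\delta$. In particular, $\delta$ is a cardinal in $N$.

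Suppose $r$ forces over $W$ that $\dot C$ is a club in $\delta$ and $\dot f$ is regressive on $[\delta]^{<\omega}$. For $x\in[\delta]^{<\omega}$, let $D_x$ consist of the conditions incompatible with $r$, together with those $s\supseteq r$ that decide $\dot f(x)$ and force $\xi\in\dot C$ for some $\xi$ with $\sup x<\xi<\dom s$. For other $x\in V_\delta$ let $D_x=\RR$. These sets are dense and open. Define $A$ as above, and put
\[
A_1=\{(s,\xi):s\Vdash\xi\in\dot C\},\qquad A_2=\{(s,x,\xi):s\Vdash\dot f(x)=\xi\},
\]
where $s\supseteq r$, $x\in[\delta]^{<\omega}$ and $\xi<\delta$. Take $j$ from Lemma~\ref{good} fixing $(A,A_1,A_2)$, with critical point $\kappa_0$ such that $r\in V_{\kappa_0}$. Take $g:\kappa_0\to V_{\kappa_0}$ extending $r$ as in $(*)$. Then $g$ forces $\kappa_0\in\dot C$, and it forces $\dot f\restriction[\kappa_0]^{<\omega}=f_0$ for some regressive $f_0\in V$.

Put $g_n=j^n(g)$, $\kappa_n=j^n(\kappa_0)$ and $f_n=j^n(f_0)$. Since $g\subseteq V_{\kappa_0}$, we have $g_0\subseteq g_1\subseteq\cdots$. Since $j$ fixes $A_1$ and $A_2$, the condition $g_n$ forces $\kappa_n\in\dot C$ and $\dot f\restriction[\kappa_n]^{<\omega}=f_n$.

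Let $T\in W$ be the tree of finite sequences $\langle(s_i,\nu_i):i<n\rangle$ such that $r\subseteq s_0\subseteq s_1\subseteq\cdots$ are conditions, $\nu_0<\nu_1<\cdots<\delta$, and each $s_i$ forces that $\{\nu_0,\dots,\nu_i\}$ is a subset of $\dot C$ homogeneous for $\dot f$. By Lemma~\ref{silver}, $\langle(g_{n+1},\kappa_n):n<\omega\rangle$ is a branch through $T$ in a generic extension of $V$.

Let $T'\in W$ be what remains of $T$ after transfinitely removing terminal nodes. No node on that branch is ever removed, so $T'$ is nonempty, and it has no terminal nodes. By Lemma~\ref{good}, some $\kappa<\delta$ satisfies \eqref{elem} for $T'$. Then $T'\cap V_\kappa$ is also nonempty without terminal nodes, so it has an infinite branch $\langle(s_i,\nu_i):i<\omega\rangle$ in $V$. This branch belongs to $V_\delta$. Thus $\bigcup_is_i$ is a condition extending $r$, and it forces that $\{\nu_i:i<\omega\}$ is a homogeneous subset of $\dot C$. By density, $\delta$ is $\omega$-Erd\H{o}s in $N$.
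\end{proof}

\section{Proof of Theorem \ref{A}}

For a formula $\varphi$ and a set $x$, let $\beta_\varphi(x)$ be the least $\beta$ such that $x\in V_\beta$ and $V_\beta\models\varphi[x]$, if there is one. The statement ``$\beta_\varphi(x)$ exists'' is $\Sigma_2$, and every $\Sigma_2$ statement is equivalent in ZFC to one of this form. So if $\kappa$ is inaccessible and not $\Sigma_2$-reflecting, then $\beta_\varphi(x)$ exists and is at least $\kappa$ for some $\varphi$ and some $x\in V_\kappa$.

\begin{prop}\label{forward}
If $\kappa$ is weakly remarkable and not $\Sigma_2$-reflecting, then there is a virtually rank-Berkeley cardinal above $\kappa$, and the least one is not $\Sigma_2$-correct.
\end{prop}

\begin{proof}
Fix $\varphi$ as above. Among the $x\in V_\kappa$ with $\beta_\varphi(x)\geq\kappa$, choose one for which $(\beta,\xi)=(\beta_\varphi(x),\rank x)$ is lexicographically least.

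We first repeat the argument of \cite[Lemma 2.6]{Wil}. Let $\lambda>\beta$ be a limit ordinal, and let $j:V_{\bar\lambda}\to V_\lambda$ be any generic embedding with critical point $\bar\kappa$ and $j(\bar\kappa)=\kappa$. Then $\bar\lambda$ is a limit ordinal. The ordinal $\xi$ is definable from $\kappa$ in $V_\lambda$, so $\xi\in\ran j\cap\kappa=\bar\kappa$. Hence $j(x)=x$. By elementarity $\beta_\varphi(x)$ exists in $V_{\bar\lambda}$, where it is computed correctly. Therefore
\begin{equation}\label{beta}
\beta<\bar\lambda\quad\text{and}\quad j(\beta)=\beta.
\end{equation}
Since $j$ moves every ordinal in $[\bar\kappa,\kappa]$, it follows that $\beta>\kappa$.

We claim that $B(\kappa,\beta)$ holds. Suppose not. Call a pair $(\gamma,\nu)$ \emph{bad} if $\gamma<\beta<\nu$ and $E(\gamma,\beta,\nu)$ fails. Let $(\gamma,\nu)$ be the lexicographically least bad pair, so that $\gamma\le\kappa$. Take a limit $\lambda>\nu$ and, by weak remarkability, an embedding $j:V_{\bar\lambda}\to V_\lambda$ as above.

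By Lemma~\ref{abs}, badness is absolute to $V_\lambda$ and to $V_{\bar\lambda}$. By \eqref{beta} and elementarity, $V_{\bar\lambda}$ has a least bad pair $(\bar\gamma,\bar\nu)$, and $j$ maps it to $(\gamma,\nu)$. Then $\bar\gamma\le\gamma$ and $\bar\nu\le\nu$. Since $(\bar\gamma,\bar\nu)$ really is bad, minimality gives $(\bar\gamma,\bar\nu)=(\gamma,\nu)$. So $j$ fixes $\gamma$ and $\nu$. As $\gamma\le\kappa$ is fixed, we have $\gamma<\bar\kappa$. But now $j\restriction V_\nu$ witnesses $E(\gamma,\beta,\nu)$, a contradiction.

By Lemma~\ref{fix}(2), the least virtually rank-Berkeley cardinal $\delta$ above $\kappa$ exists and is at most $\beta$. The true $\Sigma_2$ statement ``$\beta_\varphi(x)$ exists'' fails in $V_\delta$.
\end{proof}

\begin{prop}\label{backward}
Every virtually rank-Berkeley cardinal $\delta$ is a limit of weakly remarkable cardinals. If $\delta$ is not $\Sigma_2$-correct, then all sufficiently large ones below $\delta$ are not $\Sigma_2$-reflecting.
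\end{prop}

\begin{proof}
Let $\alpha<\delta$. By replacement, a single $\kappa\in(\alpha,\delta)$ is the critical point of a generic embedding $V_\lambda\to V_\lambda$ for a proper class of limit ordinals $\lambda$. Restrictions of these embeddings show that $\kappa$ is weakly virtually $\emptyset$-extendible, and hence weakly remarkable. The second assertion holds because the class of $\Sigma_2$-correct ordinals is closed.
\end{proof}

Propositions~\ref{forward} and~\ref{backward} prove Theorem~\ref{A}(1). The cardinal $\delta$ in Theorem~\ref{A}(2) is isolated, so that part follows from Proposition~\ref{inner}.

\section{Proof of Theorem \ref{B}}

For inaccessible $\eta$, let $\QQ_\eta$ be the set of closed bounded subsets of $\eta$ that contain no inaccessible cardinal, ordered by end-extension. We include the empty set.

Let $\mu<\eta$ be an infinite cardinal. The conditions with maximum above $\mu$ form a dense set. In this set, every strictly decreasing sequence of limit length at most $\mu$ has a lower bound, namely its union together with its supremum. The supremum is not inaccessible, because it exceeds $\mu$ and has cofinality at most $\mu$. So $\QQ_\eta$ adds no sequences of ordinals of length less than $\eta$. It preserves $V_\eta$ and the inaccessibility of $\eta$, and the union of the generic filter is a club witnessing that $\eta$ is not Mahlo.

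\begin{thm}\label{club}
If $\eta$ is $\omega$-Erd\H{o}s, then $\QQ_\eta$ forces that $\eta$ is virtually rank-Berkeley.
\end{thm}

\begin{proof}
Write $\QQ=\QQ_\eta$. Suppose toward a contradiction that $\alpha<\eta<\lambda$ and that some $p\in\QQ$ forces $\neg E(\alpha,\eta,\lambda)$. Let $\theta>\beth_{\lambda+\omega}$ be regular. By Lemma~\ref{abs},
\begin{equation}\label{forces}
H_\theta\models\ p\Vdash_{\QQ}\text{``$V_\lambda$ exists and $\neg E(\alpha,\eta,\lambda)$.''}
\end{equation}
Take $X\prec H_\theta$ of size $\eta$ with $V_\eta\cup\{\eta,\lambda,\QQ\}\subseteq X$. Let $\langle D_\xi:\xi<\eta\rangle$ enumerate the dense open subsets of $\QQ$ that belong to $X$.

\medskip\noindent\emph{Step 1: blocks.}
For each $\gamma<\eta$ there is a nonempty $b(\gamma)\in\QQ$ with $\min b(\gamma)>\gamma$ such that
\begin{equation}\label{block}
s\cup b(\gamma)\in D_\xi\quad\text{for all $\xi<\gamma$ and all $s\in\QQ$ with $s\subseteq\gamma$.}
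\end{equation}
This is trivial for $\gamma=0$. Otherwise let $\mu=2^{|\gamma|+\aleph_0}<\eta$, and list the relevant pairs as $\langle(s_i,\xi_i):i<\mu\rangle$, allowing repetitions. Start with $b_0=\{\mu+1\}$. Given $b_i$, the set $s_i\cup b_i$ is a condition. Extend it properly to a condition in $D_{\xi_i}$. This extension has the form $s_i\cup b_{i+1}$, where $b_{i+1}$ end-extends $b_i$. At limit stages take the union and add its supremum. Since the sets $D_\xi$ are open, $b(\gamma)=b_\mu$ satisfies \eqref{block}.

\medskip\noindent\emph{Step 2: indiscernibles.}
Let $\mathfrak A$ be the expansion of $(X,\in)$ by a well-order of $X$, by the functions $\xi\mapsto D_\xi$ and $\gamma\mapsto b(\gamma)$, and by constants for $p,\alpha,\eta,\lambda,\QQ$. The two functions take their values in $X$, but they need not be elements of $X$. The well-order gives $\mathfrak A$ definable Skolem functions.

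Let $K$ be the club of $\gamma<\eta$ such that $\gamma>2^{|\alpha|+\aleph_0}$ and $\mathrm{Hull}^{\mathfrak A}(\gamma)\cap\eta=\gamma$. If $\gamma\in K$, then $p\subseteq\gamma$, and $b(\xi)\subseteq\gamma$ for all $\xi<\gamma$. Colour each nonempty finite subset of $K$ by the type in $\mathfrak A$ of its increasing enumeration over the parameter set $\alpha+1$. These types can be coded by ordinals below $2^{|\alpha|+\aleph_0}$, so the colouring, extended by $0$ elsewhere, is regressive. Since $\eta$ is $\omega$-Erd\H{o}s, there are $\kappa_0<\kappa_1<\cdots$ in $K$ that are indiscernible in $\mathfrak A$ over $\alpha+1$.

Let $Y=\mathrm{Hull}^{\mathfrak A}(\{\kappa_n:n<\omega\})$, so that $(Y,\in)\prec(H_\theta,\in)$. By indiscernibility, the rule
\[
\sigma\bigl(t(\kappa_0,\dots,\kappa_n)\bigr)=t(\kappa_1,\dots,\kappa_{n+1})\qquad(t\text{ a Skolem term})
\]
defines an elementary embedding of $\mathfrak A\restriction Y$ into itself. It fixes the constants and moves $\kappa_0$. It fixes every ordinal in $Y\cap(\alpha+1)$, because the $\kappa_n$ are indiscernible over these ordinals. Moreover, if $t(\kappa_0,\dots,\kappa_n)$ is an ordinal below $\eta$, then it is below $\kappa_{n+1}$, because $\kappa_{n+1}\in K$. So the $\kappa_n$ are cofinal in $Y\cap\eta$.

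\medskip\noindent\emph{Step 3: two generic filters.}
Define
\[
q_n=p\cup b(\kappa_0)\cup\dots\cup b(\kappa_n),\qquad
q_n'=p\cup b(\kappa_1)\cup\dots\cup b(\kappa_{n+1}).
\]
We have $p\subseteq\kappa_0$ and $b(\kappa_i)\subseteq(\kappa_i,\kappa_{i+1})$. So these are two decreasing sequences of conditions in $\QQ\cap Y$ below $p$. Since $b$ is part of the structure $\mathfrak A$, we have $\sigma(q_n)=q_n'$.

Both sequences meet every dense open $D\subseteq\QQ$ that belongs to $Y$. Indeed, by elementarity $D=D_\xi$ for some $\xi\in Y\cap\eta$. Choose $n$ with $\xi<\kappa_n$. Then $q_n\in D$ by \eqref{block} for $\gamma=\kappa_n$, and $q_n'\in D$ by \eqref{block} for $\gamma=\kappa_{n+1}$.

Let $\pi:Y\to M$ be the transitive collapse of $(Y,\in)$. Let $G$ and $G'$ be the filters on $\pi(\QQ)$ generated by $\{\pi(q_n):n<\omega\}$ and $\{\pi(q_n'):n<\omega\}$. Both are $M$-generic and contain $\pi(p)$. The set $\bigcup G$ is the disjoint union of $\bigcup G'$ and $\pi(b(\kappa_0))$, and the latter set belongs to $M$. Each of the two filters consists of the conditions that are initial segments of its union. Hence $G\in M[G']$ and $G'\in M[G]$, so
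\[
M[G]=M[G'].
\]

\medskip\noindent\emph{Step 4: lifting.}
The map $j=\pi\circ\sigma\circ\pi^{-1}:M\to M$ is elementary. It fixes $\pi(\QQ)$ and $\pi(\lambda)$, and
\[
\pi(\alpha)<\crit j\le\pi(\kappa_0)<\pi(\eta).
\]
Since $\sigma(q_n)=q_n'$, we have $j[G]\subseteq G'$. By the usual lifting criterion, $j^*(\tau_G)=j(\tau)_{G'}$ defines an elementary embedding
\[
j^*:M[G]\to M[G']=M[G]
\]
that extends $j$. By \eqref{forces}, the set $S=(V_{\pi(\lambda)})^{M[G]}$ exists in $M[G]$. It is fixed by $j^*$. So $j^*\restriction S$ is an elementary embedding of $S$ into itself with critical point between $\pi(\alpha)$ and $\pi(\eta)$.

As $M[G]$ is a transitive model of $\mathrm{ZFC}^-$, Lemma~\ref{abs} gives $M[G]\models E(\pi(\alpha),\pi(\eta),\pi(\lambda))$. This contradicts \eqref{forces}, because $\pi(p)\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion has been proved. The consistency of (2) implies that of (1) by (W2).

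Conversely, assume there is an $\omega$-Erd\H{o}s cardinal. By (E2) we may assume $V=L$. Let $\eta$ be the least $\omega$-Erd\H{o}s cardinal. By cutting off the universe at the next inaccessible, if there is one, we may assume that $\eta$ is the only one. Let $G\subseteq\QQ_\eta$ be generic.

By (E2), no cardinal other than $\eta$ can be $\omega$-Erd\H{o}s in $L[G]$. By (E3), $\eta$ is not $\omega$-Erd\H{o}s there either. By Theorem~\ref{club}, $\eta$ is virtually rank-Berkeley in $L[G]$. It is not $\Sigma_2$-correct in $L[G]$, since the $\Sigma_2$ sentence ``some ordinal is $\omega$-Erd\H{o}s in $L$'' is true but fails in $V_\eta$. By Proposition~\ref{backward}, $\eta$ is a limit of non-$\Sigma_2$-reflecting weakly remarkable cardinals in $L[G]$.
\end{proof}

\section{Destroying all $\omega$-Erd\H{o}s cardinals}

\begin{lem}\label{small}
If $\delta$ is virtually rank-Berkeley, then it remains so after any forcing $\PP\in V_\delta$.
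\end{lem}

\begin{proof}
Let $G\subseteq\PP$ be generic and let $\alpha<\delta<\lambda$. We may assume $\PP\in V_\alpha$. Let $\theta>\beth_{\lambda+\omega}$ be regular. Apply Lemma~\ref{fix}(1) with $a=(\lambda,\theta)$ to the least $\delta'\le\delta$ satisfying $B(\alpha,\delta')$, and restrict the embedding to $H_\theta$. This gives a generic embedding $j:H_\theta\to H_\theta$ with $j(\lambda)=\lambda$ and $\alpha<\crit j<\delta$. By Lemma~\ref{abs}, such a $j$ exists in a generic extension of $V[G]$. It fixes $\PP$ and all its elements, so it lifts to an elementary embedding of $H_\theta[G]=H_\theta^{V[G]}$ into itself. The restriction of the lift to $V_\lambda^{V[G]}$ witnesses $E(\alpha,\delta,\lambda)$ in $V[G]$.
\end{proof}

\begin{thm}\label{global}
There is a definable class forcing that preserves ZFC and forces the following: there is no $\omega$-Erd\H{o}s cardinal, and every $\omega$-Erd\H{o}s cardinal of the ground model is virtually rank-Berkeley.
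\end{thm}

\begin{proof}
Let $I$ be the class of $\omega$-Erd\H{o}s cardinals, and let $\PP$ be the Easton-support product of the posets $\QQ_\eta$ for $\eta\in I$. Let $\gamma$ be an infinite ordinal and put $\mu=(2^{|\gamma|})^+$. We have $\PP\cong\PP_{\le\gamma}\times\PP_{>\gamma}$, where $|\PP_{\le\gamma}|<\mu$. Every element of $I$ above $\gamma$ is above $\mu$. The conditions in $\PP_{>\gamma}$ all of whose nonempty coordinates have maximum above $\mu$ form a dense subclass. In this subclass, decreasing sequences of length at most $\mu$ have lower bounds. By Easton's argument for products with such factorizations (see \cite[Chapter 15]{Jech}), $\PP$ and its tails preserve ZFC, and $\PP_{>\gamma}$ adds no subsets of $\mu$. Let $G\subseteq\PP$ be generic.

By (E2), any $\omega$-Erd\H{o}s cardinal of $V[G]$ belongs to $I$. But for $\eta\in I$, the club added at coordinate $\eta$ shows that $\eta$ is not Mahlo in $V[G]$. By (E3), $V[G]$ has no $\omega$-Erd\H{o}s cardinal.

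Suppose $\eta\in I$ is not a limit point of $I$. Then $\PP_{<\eta}\in V_\eta$. By the product lemma,
\[
V[G]=V[G_{>\eta}][G_\eta][G_{<\eta}].
\]
The model $V[G_{>\eta}]$ has the same $V_{\eta+1}$ as $V$. So $\eta$ is $\omega$-Erd\H{o}s there, and $\QQ_\eta$ is the same there as in $V$. By Theorem~\ref{club} applied in that model, $\eta$ is virtually rank-Berkeley in $V[G_{>\eta}][G_\eta]$. By Lemma~\ref{small}, it remains so in $V[G]$. Every other element of $I$ is a limit of such $\eta$, and so it is also virtually rank-Berkeley in $V[G]$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The first lemma is the virtual form of a known argument for Berkeley and rank-Berkeley cardinals \cite{Gol,Moh}.

\begin{lem}\label{scheme}
If there is a proper class of virtually rank-Berkeley cardinals, then the $\gVP$ scheme holds.
\end{lem}

\begin{proof}
Let $\mathcal C$ be a proper class of structures of type $\tau$, definable from $x$. Take $\alpha$ with $x,\tau\in V_\alpha$, and let $\delta$ be least with $B(\alpha,\delta)$. Let $F$ be the increasing enumeration of the ranks of members of $\mathcal C$. The pair $(\mathcal C\cap V_{F(\delta)},F\restriction\delta)$ is ordinal definable from $x$. By Lemma~\ref{fix}(1), for a large limit $\lambda$ it is fixed by a generic embedding $j:V_\lambda\to V_\lambda$ with critical point $\kappa\in(\alpha,\delta)$.

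Take $\mathcal M\in\mathcal C$ of rank $F(\kappa)$. Then $j(\mathcal M)\in\mathcal C$ has rank $F(j(\kappa))>F(\kappa)$, so $j(\mathcal M)\ne\mathcal M$. Since $j$ fixes $\tau$ pointwise, it restricts to an elementary embedding of $\mathcal M$ into $j(\mathcal M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
By Proposition~\ref{backward}, either alternative gives a proper class of weakly remarkable cardinals. So it gives $\gVP(\bPi_1)$ by (W3). Conversely, suppose $\gVP(\bPi_1)$ holds and the remarkable cardinals are bounded. By (W3) and (W1), there is a proper class of non-$\Sigma_2$-reflecting weakly remarkable cardinals. Proposition~\ref{forward} gives a proper class of virtually rank-Berkeley cardinals. The remaining assertions follow from Lemma~\ref{scheme}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
The lower bound on consistency strength follows from (W4). For the upper bound, assume there is a proper class of $\omega$-Erd\H{o}s cardinals. As in \cite[Theorem 3.5]{Wil}, pass to $L$ and cut off the universe at the least inaccessible limit of $\omega$-Erd\H{o}s cardinals, if there is one. So we may assume that $V=L$, that the class $I$ of $\omega$-Erd\H{o}s cardinals is proper, and that all its limit points are singular.

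Let $L[G]$ be the extension from Theorem~\ref{global}. It has no $\omega$-Erd\H{o}s cardinal, and it satisfies the $\gVP$ scheme by Lemma~\ref{scheme}. The class $I'$ of limit points of $I$ is closed and unbounded and contains no regular cardinal. It is $\Delta_2$-definable in $L[G]$, because ``$\xi$ is a limit of ordinals that are $\omega$-Erd\H{o}s in $L$'' is decided correctly by every $V_\theta$ with $\theta=\beth_\theta>\xi$. So $\Ord$ is not $\Delta_2$-Mahlo in $L[G]$. A $\Sigma_2$-reflecting cardinal would be a regular limit point of $I'$, so there is none. By (W1), there is no remarkable cardinal.
\end{proof}

For part (3) we show that global choice rules out this configuration. The following is a variant of the implication from \cite{DGN} quoted in the introduction; we give a direct proof.

\begin{prop}[GBC]\label{gbc}
If $\gVP$ holds, then there is a proper class of remarkable cardinals or a proper class of $\omega$-Erd\H{o}s cardinals.
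\end{prop}

\begin{proof}
Suppose both classes are bounded by an infinite cardinal $\alpha$. Let $A$ be a well-order of $V$. By Gitman and Hamkins \cite[Theorem 7]{GH}, $\gVP$ gives a proper class of weakly virtually $A$-extendible cardinals. Let $\kappa>\alpha$ be one of them. It is weakly remarkable and not remarkable, so by (W1) it is not $\Sigma_2$-reflecting. Choose $\varphi$ and $x\in V_\kappa$ with $\beta=\beta_\varphi(x)\ge\kappa$. Take a generic embedding
\[
j:(V_{\beta+\omega},\in,A\cap V_{\beta+\omega})\to(V_\theta,\in,A\cap V_\theta)
\]
with critical point $\kappa$. Since $j(x)=x$, we have $j(\beta)=\beta$. Hence $\kappa<\beta$ and $\theta=\beta+\omega$.

By (E1), there is $f:[\beta]^{<\omega}\to\alpha$ with no infinite homogeneous set. Take the $A$-least one, so that $j(f)=f$. Changing the value of $f$ to $0$ on $\emptyset$ and on all sets that meet $\alpha$ gives a regressive function, which is also fixed by $j$. By Lemma~\ref{silver}, the critical sequence of $j$ is homogeneous for this function. The critical sequence lies above $\alpha$, so it is homogeneous for $f$. By (E2), $f$ has an infinite homogeneous set in $V$, a contradiction.
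\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
By Proposition~\ref{gbc}, GBC + $\gVP$ proves the first-order sentence ``there is a remarkable cardinal or an $\omega$-Erd\H{o}s cardinal.'' If the theories in part (2) are consistent, then ZFC + the $\gVP$ scheme does not prove it.
\end{proof}

\end{document}
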